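\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\un}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Zero-infinity laws for the Hausdorff and packing measures of stable trees.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the series tests conjectured by Duquesne and Le Gall for the Hausdorff measures of non-Brownian stable trees and of their level sets. The gauge function is only assumed to be monotone, and the tests hold outside a single negligible set of trees, for all gauges and all levels at once. They are special cases of a more general result: the set of points whose height lies in a Borel set $F$ has zero or infinite Hausdorff measure, according to a nonlinear capacity of $F$. We also show that Duquesne's test for the packing measures of level sets holds simultaneously for all gauges and all levels, the Brownian case included.

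\medskip\noindent
{\bf AMS subject classifications}: Primary 60J80, 28A78. Secondary 60G57, 31C45.\\
{\bf Keywords}: {\it stable trees, level sets, Hausdorff measure, packing measure, nonlinear capacity.}
\end{abstract}

\section{Introduction}

For $\gamma\in(1,2]$, the $\gamma$-stable tree is the random compact real tree that records the genealogy of a continuous state branching process (CSBP) with branching mechanism $\lambda\mapsto\lambda^\gamma$. It is one of the L\'evy trees of Le Gall and Le Jan \cite{LGLJ}. The Brownian case $\gamma=2$ gives Aldous's continuum random tree \cite{Al}.

The Hausdorff dimension of the stable tree is $\gamma/(\gamma-1)$ and that of its level sets is $1/(\gamma-1)$ (see \cite{DLG05,HM}). Duquesne and Le Gall \cite{DLG06} found the exact Hausdorff gauges when $\gamma=2$. For $\gamma<2$, they showed that the Hausdorff measure is infinite when a certain series converges, and they conjectured that it vanishes otherwise. Duquesne \cite{Du10} then proved that no regularly varying gauge is exact, and gave a series test for the packing measure of a fixed level set. In this paper we prove the conjecture and we extend it to arbitrary Borel sets of levels. We also make the Hausdorff and packing tests simultaneous in the gauge and in the level.

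\medskip

Let us fix some notation. We denote by $\Theta_\gamma$ the sigma-finite law of the $\gamma$-stable tree $(\cT,d,\rho)$. We write $|\sigma|=d(\rho,\sigma)$ for the height of a point and $\Gamma=\max_{\sigma\in\cT}|\sigma|$ for the total height. For $a>0$ and $F\subset(0,\infty)$, we set
$$\cT(a)=\{\sigma\in\cT:|\sigma|=a\}\quad\text{and}\quad\cT(F)=\{\sigma\in\cT:|\sigma|\in F\}.$$
A {\it gauge} is a non-decreasing function $g:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $g(0+)=0$. We assume neither continuity nor a doubling condition. The $g$-Hausdorff measure of $A\subset\cT$ is
$$\cH_g(A)=\lim_{\varepsilon\downarrow0}\ \inf\Big\{\sum_i g(\diam E_i)\ ;\ A\subset\bigcup_iE_i,\ \diam E_i<\varepsilon\Big\}.$$

\begin{theorem}\label{thH}
Let $\gamma\in(1,2)$. For $\Theta_\gamma$-almost every tree, the following holds for every gauge $g$.
\begin{description}
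\item[(i)] If $\displaystyle\sum_{n\ge1}\frac{2^{-\gamma n}}{g(2^{-n})^{\gamma-1}}=\infty$, then $\cH_g(\cT)=0$. Otherwise, $\cH_g(\cT)=\infty$.
\item[(ii)] If $\displaystyle\sum_{n\ge1}\frac{2^{-n}}{g(2^{-n})^{\gamma-1}}=\infty$, then $\cH_g(\cT(a))=0$ for all $a>0$. Otherwise, $\cH_g(\cT(a))=\infty$ for all $a\in(0,\Gamma)$.
\end{description}
In the convergent cases, $\cH_g$ is not even sigma-finite on these sets.
\end{theorem}

The divergent cases are the conjectures of Section 5 in \cite{DLG06}, as stated in Remarks 1.3 and 1.4 of \cite{Du10}. For a fixed continuous doubling gauge and a fixed level, the infinite value in the convergent cases is due to \cite{DLG06} (Propositions 5.1 and 5.2). Theorem \ref{thH} contains Theorems 1.3 and 1.5 of \cite{Du10}. It shows that there is no exact Hausdorff gauge at all, even one that is allowed to depend on the tree and on the level.

\begin{remark}
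Take $g(r)=r^{\frac{\gamma}{\gamma-1}}(\log\frac1r)^{\frac1{\gamma-1}}(\log\log\frac1r)^\theta$ near $0$. To our knowledge, $\cH_g(\cT)=0$ had only been proved for $\theta<0$ (\cite{DLG06}, Theorem 1.4). By Theorem \ref{thH}, it holds exactly when $\theta\le1/(\gamma-1)$. The analogous gap for level sets is closed in the same way.
\end{remark}

The two series come from a single criterion. For a probability measure $\nu$ on the line, we define the {\it $g$-energy}
\begin{equation}\label{energy}
\cE_g(\nu)=\int\nu(da)\int_0^1\Big(\frac{\nu([a-r,a+r])}{g(r)}\Big)^{\gamma-1}dr .
\end{equation}
Energies of this form go back to Hedberg and Wolff \cite{HW}.

\begin{theorem}\label{thF}
Let $\gamma\in(1,2)$. For $\Theta_\gamma$-almost every tree, the following holds for every gauge $g$ and every Borel set $F\subset(0,\infty)$.
\begin{description}
\item[(i)] If $F$ carries no probability measure of finite $g$-energy, then $\cH_g(\cT(F))=0$.
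\item[(ii)] If $F\subset(0,\Gamma)$ and $F$ carries such a measure, then $\cH_g$ is not sigma-finite on $\cT(F)$. In particular, $\cH_g(\cT(F))=\infty$.
\end{description}
\end{theorem}

\begin{remark}
For $g(r)=r^{s+1/(\gamma-1)}$, the inner integral in (\ref{energy}) is the Wolff potential $\int_0^1(r^{-s}\nu([a-r,a+r]))^{\gamma-1}\frac{dr}r$. Thus, Theorem \ref{thF} refines the formula $\dim\cT(F)=\dim F+1/(\gamma-1)$, which Balan\c ca \cite{Ba} proved simultaneously for all non-empty Borel sets $F\subset(0,\Gamma)$.
\end{remark}

We now turn to the packing measures of Taylor and Tricot \cite{TT}. As in \cite{Du10}, the pre-measure $\cP^*_g(A)$ is the limit, as $\varepsilon\downarrow0$, of the supremum of $\sum_ig(r_i)$ over all families of disjoint closed balls of $\cT$ with centers in $A$ and radii $r_i\le\varepsilon$. The packing measure is $\cP_g(A)=\inf\{\sum_i\cP_g^*(E_i);A\subset\bigcup_iE_i\}$. The whole tree has an exact packing gauge (Duquesne \cite{Du12}), so we only consider level sets.

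\begin{theorem}\label{thP}
Let $\gamma\in(1,2]$. For $\Theta_\gamma$-almost every tree, the following holds for every gauge $g$ and every $a\in(0,\Gamma)$.
\begin{description}
\item[(i)] If $\sum_{n\ge1}\big[2^{\frac n{\gamma-1}}g(2^{-n})\big]^\gamma<\infty$, then $\cP_g(\cT(a))=\cP^*_g(\cT(a))=0$.
\item[(ii)] If this series diverges, then $\cP_g(\cT(a))=\infty$.
\end{description}
\end{theorem}

The series is that of Theorem 1.1 in \cite{Du10}, where the level and the gauge are fixed and the gauge is continuous and doubling. Theorem \ref{thP} shows that there is no exceptional level and no exceptional gauge.

\begin{remark}
The properties stated in the three theorems are preserved when $d$ is multiplied by a constant. By scaling, they also hold almost surely for the stable tree normalised to have unit mass.
\end{remark}

Let us comment on the method. In the divergent case, the upper density of the natural measure is infinite almost everywhere \cite{Du10}. The difficulty is to cover the remaining points. A similar exceptional set appears in Watanabe's criterion for boundaries of Galton--Watson trees \cite{Wa}. We cover by removing, scale after scale, the subtrees with the largest offspring, with a threshold adjusted to the mass that is left. The $\frac{\gamma-1}{\gamma}$-th power of this mass then decreases by prescribed amounts, and the procedure stops after finitely many steps at each level. The link between recursions of this kind and nonlinear capacity was brought out, in another setting, by Pemantle and Peres \cite{PP}. To treat all levels together, we discretise the levels and use concentration, in the spirit of Perkins \cite{Pe}, Duhalde \cite{Dh} and Balan\c ca \cite{Ba}. The concentration is strong enough to handle all choices of thresholds as well, which gives the uniformity in $g$ and $F$.

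\medskip

In Section \ref{secen}, we collect two facts about energies. In Section \ref{seccell}, we cut the stable tree into cells that form Galton--Watson forests. Section \ref{secest} contains the probabilistic estimates. The proofs of the theorems, in Section \ref{secpf}, are then deterministic.

\section{Notation, definitions and preliminary results.}

Throughout the paper, we set
$$\beta=\gamma-1,\qquad q=\gamma/\beta,\qquad M=2^{1/\beta}\ge2 .$$
Thus $1/q+1/\gamma=1$ and $M^\beta=2$. The letters $c$ and $C$ denote positive constants that depend only on $\gamma$ and may change from line to line.

\subsection{Energies and duality.}\label{secen}

For $n\ge0$, let $\cQ_n$ be the set of intervals $[k2^{-n},(k+1)2^{-n})$, $k\in\mathbb Z$. For a probability measure $\nu$, set $\Sigma_n(\nu)=\sum_{I\in\cQ_n}\nu(I)^\gamma$.

\begin{lemma}\label{lemen}
For any $p\in\mathbb Z$, we have $\cE_g(\nu)<\infty$ iff $\sum_n2^{-n}g(2^{p-n})^{-\beta}\,\Sigma_n(\nu)<\infty$.
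\end{lemma}

\begin{proof}
If $2^{-n-1}\le r<2^{-n}$, then $\Sigma_{n+1}(\nu)\le\int\nu([a-r,a+r])^\beta\nu(da)\le3^\gamma\Sigma_n(\nu)$. Moreover, $\Sigma_{n+1}(\nu)\le\Sigma_n(\nu)\le2^\beta\Sigma_{n+1}(\nu)$, so the convergence of the series does not depend on $p$. The result follows from the monotonicity of $g$.
\end{proof}

The next lemma is the duality theorem for the $L^q$-capacities of Meyers \cite{Me}. It is obtained by combining Corollary 2.5.2 and Proposition 2.3.7 in Adams and Hedberg \cite{AH}, for the counting measure on $\cQ$.

\begin{lemma}\label{lemdual}
Let $\cQ$ be a countable set and let $k:\mathbb R\times\cQ\to[0,\infty)$ be lower semicontinuous in the first variable. Let $F\subset\mathbb R$ be a Borel set such that $\sum_{I\in\cQ}(\int k(a,I)\nu(da))^\gamma=\infty$ for every probability measure $\nu$ carried by $F$. Then there are numbers $\phi_I\ge0$ such that $\sum_I\phi_I^q<\infty$ and $\sum_Ik(a,I)\phi_I=\infty$ for all $a\in F$.
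\end{lemma}

\subsection{Stable trees and their cells.}\label{seccell}

\subparagraph{The branching property.}
We work with the tree coded by the stable height process under its excursion measure $N$, whose image is $\Theta_\gamma$. We use the following facts from \cite{DLG02} (Chapter 1) and \cite{DLG05} (Section 4); see also Section 2.2 in \cite{Du10}. Let $L_b$ be the total mass of the local time measure at level $b$. For $b,\lambda>0$,
\begin{equation}\label{lap}
v(b):=N(\Gamma>b)=(\beta b)^{-1/\beta},\qquad N\big(1-e^{-\lambda L_b}\big)=(\beta b+\lambda^{-\beta})^{-1/\beta}.
\end{equation}
We set $N_b=N(\,\cdot\mid\Gamma>b)$. The {\it subtrees above level $b$} are the connected components of $\{\sigma:|\sigma|>b\}$. We order them as the height process visits them, and we view each of them as a rooted tree by adding its base point. Under $N_b$ and given the tree below $b$, they form a Poisson point process with intensity $N$, indexed by $[0,L_b]$.

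By the Ray--Knight theorem, $(L_{\eta+t})_{t\ge0}$ is a $\gamma$-stable CSBP under $N_\eta$, for any $\eta>0$. We take $L$ cadlag. Then $N$-a.e.\ $L$ is bounded, it vanishes on $[\Gamma,\infty)$, and it is bounded away from $0$ on compact subsets of $(0,\Gamma)$. By Lamperti's representation \cite{La}, under $N_\eta$ we may write
\begin{equation}\label{lamp}
L_b=Y\Big(\int_\eta^bL_s\,ds\Big),\qquad b\ge\eta,
\end{equation}
where $Y-Y(0)$ is a spectrally positive $\gamma$-stable L\'evy process.

\subparagraph{Cells.}
Let $\cD_n$ be the set of intervals $I=[k2^{-n},(k+1)2^{-n})$ with $k\ge2$. For such an interval, set $b_I=(k-1)2^{-n}$ and let $V_I$ be the finite set of subtrees above level $b_I$ whose height exceeds $2^{-n}$. We call them the {\it cells over $I$}, and we say that they have {\it generation} $n$. Note that $N$-a.e.\ no subtree above a dyadic level has a dyadic height. Therefore, the cells over $I$ are exactly the subtrees above $b_I$ that reach level $\inf I$.

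Let $J\in\cD_m$ with $m\ge n$ and $J\subset I$. Each $w\in V_J$ is contained in a unique $u\in V_I$. We call $w$ a {\it descendant} of $u$ (a {\it child} if $m=n+1$) and $u$ an {\it ancestor} of $w$. We denote by $Z_J(u)$ the number of descendants of $u$ in $V_J$.

For $a\ge2^{1-n}$, let $I_n(a)$ be the element of $\cD_n$ that contains $a$. We set
$$V_n^a=V_{I_n(a)},\qquad X_n(a)=M^{-n}\#V_n^a .$$
Sums over $n$ of such quantities start at the first index where they are defined. When $a$ is fixed and $u\in V_n^a$, we write $Z_m(u)=Z_{I_m(a)}(u)$, $\xi(u)=Z_{n+1}(u)$ and $[u]=u\cap\cT(a)$. We shall use three geometric facts.
\begin{description}
\item[(G1)] For $I\in\cD_n$, the sets $u\cap\cT(I)$, $u\in V_I$, cover $\cT(I)$ and have diameter at most $2^{2-n}$.
\item[(G2)] Two points of $\cT(I)$ in distinct cells over $I\in\cD_n$ are at distance at least $2^{1-n}$.
\item[(G3)] If $u_n\in V_n^a$ is a decreasing sequence of cells, then $\bigcap_nu_n$ contains a point of $\cT(a)$.
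\end{description}
Indeed, two points of $\cT(I)$ lie in the same cell iff their last common ancestor has height greater than $b_I$. This gives (G1) and (G2). Since the closure of $u_{n+1}$ is contained in $u_n$, (G3) follows by compactness. In particular, the sets $[u]$ are compact and open in $\cT(a)$, and they form a base of its topology.

\subparagraph{The law of the cells.}
For $I\in\cD_n$, let $\cF_I$ be the sigma-field generated by the finite ordered forest whose generations are the sets $V_J$, $J\supset I$.

\begin{lemma}\label{lemlaw}
Let $I\in\cD_n$. Under $N(\,\cdot\mid V_I\ne\emptyset)$ and given $\cF_I$, the cells over $I$ are independent with law $N_{2^{-n}}$. Let $J\in\cD_{n+j}$ with $j\ge1$ and $J\subset I$, and let $Z=Z_J(u)$, where $u$ has law $N_{2^{-n}}$. Then
\begin{equation}\label{gen}
G(z):=\bE\big[1-(1-z)^Z\big]=\big(s+2^{-j}z^{-\beta}\big)^{-1/\beta},\qquad z\in(0,1],
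\end{equation}
where $s=2^n(b_J-b_I)$ satisfies $1\le s+2^{-j}\le2$.
\end{lemma}

\begin{proof}
Condition on the event that exactly $k\ge1$ subtrees above a level $b$ have height greater than $r$. By the branching property, these subtrees are independent with law $N_r$. This is true under $N$. It is also true under $N_{r'}$ if $r'\le b+r$, because the event then implies $\Gamma>r'$. We apply this first to the largest interval of $\bigcup_m\cD_m$ that contains $I$, and then inside each cell, one generation at a time. This proves the first assertion.

Next, the number of subtrees above level $s2^{-n}$ with height greater than $2^{-n-j}$ is conditionally Poisson, and it vanishes unless $\Gamma>2^{-n}$. Hence $G(z)=N(1-\exp(-zv(2^{-n-j})L_{s2^{-n}}))/v(2^{-n})$, and (\ref{gen}) follows from (\ref{lap}).
\end{proof}

\subsection{Estimates.}\label{secest}

\begin{lemma}\label{lemtail}
Let $Z$ be as in Lemma \ref{lemlaw}. Then $\bE[Z]=M^j$ and the following holds.
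\begin{description}
\item[(i)] $\bE[(M^{-j}Z-t)_+]\le Ct^{-\beta}$ for all $t>0$.
\item[(ii)] $\bP(Z\ge1)\ge1/M$, $\ 2^{-q-j}\le\bP(Z=1)\le2^{-j}$, and $\bP(1\le Z\le tM^j)\le Ct^\beta$ for all $t>0$.
\item[(iii)] If $j=1$ and $t\ge1$, then $\bE[Z\un_{\{Z>t\}}]\le Ct^{-\beta}$ and $\bP(Z>t)\le Ct^{-\gamma}$. If moreover $\gamma<2$, then $\bE[Z\un_{\{Z>t\}}]\ge ct^{-\beta}$.
\end{description}
\end{lemma}

\begin{proof}
We have $G(z)=M^jz\,(1+s(M^jz)^\beta)^{-1/\beta}$. This gives the mean, and also
$$\bE[(zZ-1)_+]\le\bE[zZ-1+(1-z)^Z]=M^jz-G(z)\le\tfrac2\beta(M^jz)^\gamma .$$
Taking $z=1/(tM^j)$ proves (i) for $t\ge1$. The case $t<1$ is trivial.

For (ii), note that $\bP(Z\ge1)=G(1)$ and $\bP(Z=1)=G'(1)=2^{-j}(s+2^{-j})^{-q}$. If $tM^j\ge1$, take $z=1/(2tM^j)$. Then $(1-z)^Z\ge1/2$ on $\{Z\le tM^j\}$, so
$$\bP(1\le Z\le tM^j)\le2\,(G(1)-G(z))\le\tfrac2\beta\,2^{-j}z^{-\beta}\le Ct^\beta .$$

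The upper bounds in (iii) follow from (i), since $Z\un_{\{Z>t\}}\le2(Z-t/2)_+$. If $\gamma<2$ and $j=1$, then $s\in\{1/2,1\}$ and $\bE[e^{-\lambda Z}]=1-M\lambda+\frac s\beta(M\lambda)^\gamma+o(\lambda^\gamma)$ as $\lambda\to0$. By the Bingham--Doney theorem (\cite{BGT}, Theorem 8.1.6), $t^\gamma\bP(Z>t)$ has a positive limit. This yields the lower bound.
\end{proof}

The total number of cells may have large jumps from one generation to the next at exceptional levels. Point (iii) of the next lemma shows that these jumps are sparse.

\begin{lemma}\label{lempop}
$N$-a.e., the following holds.
\begin{description}
\item[(i)] There is a finite $\Lambda\ge1$ such that $\#V_I\le\Lambda M^n$ for all $n$ and all $I\in\cD_n$.
\item[(ii)] $\liminf_nX_n(a)>0$ for all $a\in(0,\Gamma)$.
\item[(iii)] $\sum_n|X_{n+1}(a)-X_n(a)|^{1/q}<\infty$ for all $a>0$.
\end{description}
\end{lemma}

\begin{proof}
Set $\kappa=\beta^{-1/\beta}$ and let $I\in\cD_n$. Given the tree below $b_I$, $\#V_I$ is Poisson with mean $\kappa M^nL_{b_I}$. A Poisson variable with mean at most $nM^n$ deviates from its mean by more than $n^2M^{n/2}$ with probability at most $2e^{-n^2/4}$. Moreover, $N(\Gamma>b_I)\le v(2^{-n})$, and at most $n2^n$ intervals of $\cD_n$ lie in $[0,n]$. Since $L$ and $\Gamma$ are bounded, the Borel--Cantelli lemma shows that $N$-a.e., for all large $n$ and all $I\in\cD_n$,
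\begin{equation}\label{XL}
|M^{-n}\#V_I-\kappa L_{b_I}|\le n^2M^{-n/2}.
\end{equation}
This proves (i) and (ii).

For (iii), we use a classical estimate on double oscillations. Let $Y$ be as in (\ref{lamp}) and set $\theta_m=2^{-m/(4\gamma)}$. Say that an interval $[k2^{-m},(k+2)2^{-m}]$ is bad if it contains times $t_1<t_2\le t_3<t_4$ with $|Y(t_2)-Y(t_1)|>\theta_m$ and $|Y(t_4)-Y(t_3)|>\theta_m$. We apply the strong Markov property when $Y$ first moves by more than $\theta_m/2$ in this interval. By scaling and the standard bound $\bP(\sup_{t\le1}|Y(t)-Y(0)|>x)\le Cx^{-\gamma}$, the interval is bad with probability at most
$$(C2^{-m}\theta_m^{-\gamma})^2=C^22^{-3m/2}.$$
So almost surely, for all large $m$, no such interval in $[0,m]$ is bad. We assume this for every rational $\eta\in(0,\Gamma)$.

Now let $a>0$ and take such an $\eta<a$. For large $n$, set $b_n=b_{I_n(a)}$ and $s_n=\int_\eta^{b_n}L_s\,ds$. The sequence $(s_n)$ is non-decreasing and $s_\infty-s_n\le2^{1-n}\sup L$. Hence there is an $m_0$ such that, for all large $m$, the times $s_n$ with $n\ge m+m_0$ lie in one interval that is not bad at scale $m$. Consequently, at most $m+m_0+1$ of the numbers $|L_{b_{n+1}}-L_{b_n}|$ exceed $\theta_m$. Their decreasing rearrangement therefore decays geometrically, and (iii) follows from (\ref{XL}).
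\end{proof}

\subparagraph{A uniform law of large numbers.}
We fix an integer $K\ge2q/\beta$ and we set
$$R_n=n^K,\qquad B_n=n^{2K+3}+2,\qquad e_n=n^{2K+3}M^{-n}.$$
We now list all the sets and functions that the proofs will use. Let $I\in\cD_n$ and, for $m\le n$, let $I_m$ be the interval of $\cD_m$ containing $I$, when there is one. An {\it origin} is either the whole tree, of which all cells are descendants, or the $i$-th cell over $I_m$ for some $m\le n$ and $i\le M^{2n}$. For $w\in V_I$, let $w_m$ be its ancestor over $I_m$. The {\it admissible subsets} of $V_I$ are of two types.
\begin{description}
\item[(S1)] Given an origin and $t_m\in\{1,\dots,R_n,\infty\}$ for $m<n$: the set of descendants $w\in V_I$ of the origin such that $Z_{I_{m+1}}(w_m)\le t_m$ for all $m<n$.
\item[(S2)] Given an origin and $j_m\in\{0,\dots,n-m\}$ for $m<n$: the set of descendants $w\in V_I$ of the origin such that $Z_{I_{m+j_m}}(w_m)\neq1$ whenever $j_m\ge1$.
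\end{description}
These sets are $\cF_I$-measurable, and $V_I$ is one of them. The {\it admissible functions} of a cell over $I$ are the following, where $J'\subset J\subsetneq I$ are dyadic intervals of generation at most $2n$ and $t$ is a positive integer:
\begin{gather*}
R_n^{-1}Z_J\un_{\{Z_J\le t\}}\ \text{ and }\ \un_{\{Z_J>t\}}\quad(t\le R_n),\qquad
\un_{\{1\le Z_J\le t\}}\quad(t\le M^n),\\
1\wedge B_n^{-1}(M^{-n}Z_J-t)_+\quad(t\le B_n),\qquad
\un_{\{Z_J=1,\ Z_{J'}\ge M^{n/2}\}} .
\end{gather*}
They take their values in $[0,1]$. We write $\bE[\varphi]$ for their mean under $N_{2^{-n}}$.

\begin{lemma}\label{lemlln}
$N$-a.e., there is an integer $n_*$ such that for all $n\ge n_*$, all $I\in\cD_n$, all admissible sets $S\subset V_I$ and all admissible functions $\varphi$,
\begin{equation}\label{lln}
\Big|\sum_{u\in S}\varphi(u)-\#S\,\bE[\varphi]\Big|\le n\sqrt{\#S}.
\end{equation}
\end{lemma}

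\begin{proof}
By Lemma \ref{lemlaw} and Hoeffding's inequality, the $N$-measure of the event that (\ref{lln}) fails for a given triple $(I,S,\varphi)$ is at most $2e^{-2n^2}v(2^{-n})$. The triples with $I\subset[0,n]$ are indexed by a deterministic set of size $e^{O(n\log n)}$. For large $n$, the other intervals carry no cell. We conclude by the Borel--Cantelli lemma.
\end{proof}

{\it From now on, we fix a tree for which Lemmas \ref{lempop} and \ref{lemlln} hold.} We shall increase $n_*$ finitely many times, in a way that depends only on the tree. In particular, we assume $\Lambda\le M^{n_*}$, so that every cell over $I_m$, $m\le n$, is an origin when $n\ge n_*$.

Let $n\ge n_*$, let $J$ be a half of $I\in\cD_n$, let $S\subset V_I$ be admissible, and let $t\le R_n$ be a positive integer. Then (\ref{lln}) gives
\begin{equation}\label{step}
\Big|\sum_{u\in S}Z_J(u)\un_{\{Z_J(u)\le t\}}-\#S\;\bE\big[Z_J\un_{\{Z_J\le t\}}\big]\Big|\le nR_n\sqrt{\#S}.
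\end{equation}
We may assume that $nR_n\sqrt{\Lambda M^n}\le n^{-2q}M^n$ for $n\ge n_*$. By Lemma \ref{lemtail} (iii) and the choice of $K$, we have $\bE[Z_J\un_{\{Z_J\le R_n\}}]\ge M-Cn^{-2q}$. Therefore,
\begin{equation}\label{grow}
M^{-n-1}\sum_{u\in S}Z_J(u)\ge M^{-n}\#S-C\Lambda n^{-2q}.
\end{equation}
By subtracting (\ref{step}) for $S$ from (\ref{step}) for $V_I$, we see that (\ref{grow}) also holds with $V_I\setminus S$ in place of $S$.

Fix $a>0$ and $k\ge n_*$ with $2^{1-k}\le a$. A cell of $V_m^a$, $m\ge k$, is {\it $k$-tame} if for each $j\in[k,m)$ its ancestor $w_j\in V_j^a$ satisfies $\xi(w_j)\le R_j$. Let $Z^k_m(u)$ be the number of $k$-tame descendants of $u$ in $V_m^a$. Note that all cells of $V_k^a$ are $k$-tame.

\begin{lemma}\label{lemtame}
Let $u$ be a cell of $V_n^a$, or the whole tree (in which case we put $n=0$). Set $x_m=M^{-m}Z^k_m(u)$ for $m\ge k\vee n$. Then $(x_m)$ converges, and
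$$\tfrac13x_m-e_m\le x_{m'}\le2x_m+e_m,\qquad m'\ge m\ge k\vee n .$$
\end{lemma}

\begin{proof}
The $k$-tame descendants of $u$ in $V_m^a$ form a set of type (S1). We apply (\ref{step}) with $t=R_m$, and we use the inequality $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$. This gives
$$|\sqrt{x_{m+1}}-\lambda_m\sqrt{x_m}|\le mR_mM^{-m/2},\qquad\text{where }\lambda_m^2=M^{-1}\bE[\xi\un_{\{\xi\le R_m\}}].$$
Here $1-Cm^{-2q}\le\lambda_m^2\le1$. Set $\eta_m=\sum_{j\ge m}jR_jM^{-j/2}$. We may assume that $\prod_{m\ge n_*}\lambda_m\ge0.9$ and that $2\eta_m^2\le e_m$ for $m\ge n_*$. Then
$$0.9\sqrt{x_m}-\eta_m\le\sqrt{x_{m'}}\le\sqrt{x_m}+\eta_m .$$
The upper bound implies that $(x_m)$ converges. The stated inequalities follow from $(x+y)^2\le2x^2+2y^2$.
\end{proof}

\section{Proofs of the main results.}\label{secpf}

\subsection{Covering the level sets.}

The next two propositions involve no gauge. Together, they determine how many cells of each generation are needed to cover a level set infinitely often.

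\begin{proposition}\label{propcov}
Assume $\gamma<2$. Let $f_I\ge0$, $I\in\bigcup_n\cD_n$, be arbitrary numbers and let $n_0\ge n_*$. There are sets $\Pi_I\subset V_I$, for $I\in\cD_n$ and $n\ge n_0$, such that
\begin{equation}\label{cost}
\#\Pi_I\le Cf_I^qM^n
\end{equation}
and such that the following holds. If $a\ge2^{1-n_0}$ and $\sum_nf_{I_n(a)}=\infty$, then $\cT(a)$ is covered by the cells of $\bigcup_{n\ge n_0}\Pi_{I_n(a)}$.
\end{proposition}

\begin{proof}
We replace $f_I$ by $0$ whenever $I\in\cD_n$ and $f_I<n^{-2}$. This does not affect the divergence of the series. We only consider intervals contained in $[2^{1-n_0},\infty)$, and we put $\Pi_I=\emptyset$ for the others.

We define by induction sets $S_I\subset V_I$ of {\it surviving} cells, starting from $S_I=V_I$ for $I\in\cD_{n_0}$. Given $S_I$ with $I\in\cD_n$, we set $A_I=M^{-n}\#S_I$ and we distinguish three cases.
\begin{description}
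\item[(a)] If $f_I=0$, we set $\Pi_I=\emptyset$ and $t_I=\infty$.
\item[(b)] If $f_I>0$ and $A_I\le f_I^q$, we set $\Pi_I=S_I$, and $S_J=\emptyset$ for both halves $J$ of $I$.
\item[(c)] If $f_I>0$ and $A_I>f_I^q$, we set
$$t_I=\big\lceil(A_I^{1/q}/f_I)^{1/\beta}\big\rceil .$$
Then $\Pi_I$ is the set of $u\in S_I$ such that $Z_J(u)>t_I$ for at least one half $J$ of $I$.
\end{description}
In cases (a) and (c), for each half $J$ of $I$, we let $S_J$ be the set of children in $V_J$ of the cells $u\in S_I$ with $Z_J(u)\le t_I$.

In case (c), we have $t_I\le1+(\Lambda n^2)^{1/\beta}$, which is at most $R_n$ if $n_*$ is large enough. Thus each $S_I$ is empty or of type (S1). The thresholds depend on the tree, but this does not matter, because (\ref{lln}) holds for all choices of thresholds at once.

The bound (\ref{cost}) is obvious in cases (a) and (b). In case (c), we have $A_It_I^{-\gamma}\le f_I^q$ and $n\sqrt{\Lambda M^n}\le n^{-2q}M^n\le f_I^qM^n$. So (\ref{lln}) and Lemma \ref{lemtail} (iii) give
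$$\#\Pi_I\le CM^nA_It_I^{-\gamma}+2n\sqrt{\Lambda M^n}\le Cf_I^qM^n .$$

Now fix $a$ as in the statement, and write $A_n,f_n,t_n,S_n,\Pi_n$ for the objects attached to $I_n(a)$. We claim that case (b) occurs for some $n$. Suppose that it does not.

If case (c) occurs at step $n$, then (\ref{step}) and the lower bound in Lemma \ref{lemtail} (iii) give
$$A_{n+1}\le A_n(1-ct_n^{-\beta})+n^{-2q}.$$
Since $A_n^{1/q}/f_n>1$, we have $t_n^{-\beta}\ge f_n/(2A_n^{1/q})$. Using $(1-x)^{1/q}\le1-x/q$ and the subadditivity of $x\mapsto x^{1/q}$, we get
\begin{equation}\label{decr}
A_{n+1}^{1/q}\le A_n^{1/q}-\tfrac c{2q}f_n+n^{-2}.
\end{equation}
If case (a) occurs at step $n$, we apply (\ref{grow}) to $V_n^a\setminus S_n$. This gives $X_{n+1}(a)-A_{n+1}\ge X_n(a)-A_n-C\Lambda n^{-2q}$. Hence,
\begin{equation}\label{incr}
A_{n+1}^{1/q}\le A_n^{1/q}+|X_{n+1}(a)-X_n(a)|^{1/q}+(C\Lambda)^{1/q}n^{-2}.
\end{equation}
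We sum (\ref{decr}) and (\ref{incr}) over $n$ and we use Lemma \ref{lempop} (iii). Since $A_n\ge0$, we obtain $\sum_nf_n<\infty$, a contradiction.

Let $n$ be the first step at which (b) occurs. Let $\sigma\in\cT(a)$ and let $u_m\in V_m^a$ be the cell that contains $\sigma$. If $u_n\in S_n$, then $u_n\in\Pi_n$. Otherwise, there is an $m\in[n_0,n)$ with $u_m\in S_m$ and $u_{m+1}\notin S_{m+1}$. Then $\xi(u_m)>t_m$, so $u_m\in\Pi_m$. In both cases $\sigma$ is covered.
\end{proof}

\begin{proposition}\label{propmass}
For every $a\in(0,\Gamma)$, there is a non-zero finite Borel measure $\mu_a$ on $\cT(a)$ with the following property. If the sets $\Pi_n\subset V_n^a$ satisfy $\sum_n(M^{-n}\#\Pi_n)^{1/q}<\infty$, then $\mu_a$-almost every point belongs to only finitely many cells of $\bigcup_n\Pi_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lempop} (ii), we can fix $k\ge n_*$ such that $X_k(a)>3e_k$. For $u\in V_n^a$ with $n\ge k$, set
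$$\mu_a([u])=\lim_{m\to\infty}M^{-m}Z_m^k(u).$$
This quantity is additive over the children of $u$. By (G3) and K\"onig's lemma, it vanishes if $[u]=\emptyset$. Since the sets $[u]$ form a base of compact open sets, it extends to a Borel measure on $\cT(a)$. Lemma \ref{lemtame}, applied to the whole tree, shows that its mass is at least $\frac13X_k(a)-e_k>0$.

For $u\in V_n^a$ with $n\ge k$, set $W(u)=M^{-n}Z^k_{2n}(u)$. We apply Lemma \ref{lemtame} with $m=n$ and then with $m=2n$, which gives
$$W(u)\le B_n\quad\text{and}\quad\mu_a([u])\le2M^{-n}W(u)+e_{2n}.$$
In particular, $(W(u)-t)_+\le B_n\wedge(M^{-n}Z_{2n}(u)-t)_+$. By (\ref{lln}) and Lemma \ref{lemtail} (i), for every integer $t\ge1$,
$$\sum_{u\in V_n^a}(W(u)-t)_+\le C\Lambda M^nt^{-\beta}+nB_n\sqrt{\Lambda M^n}.$$
(The left-hand side vanishes if $t>B_n$.) Suppose that $y_n:=M^{-n}\#\Pi_n>0$, and take $t=\lceil y_n^{-1/\gamma}\rceil$. For large $n$, we get
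$$\sum_{u\in\Pi_n}\mu_a([u])\le2ty_n+C\Lambda t^{-\beta}+n^{-2}\le C\Lambda\,(y_n^{1/q}+y_n)+n^{-2}.$$
The right-hand side is summable, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thF} and of Theorem \ref{thH}.}

\subparagraph{Proof of Theorem \ref{thF} (i).}
Set $\omega_n=M^ng(2^{2-n})$. For $I\in\cQ_n$, let $I^*$ be the open interval with the same center and three times the length, and set $k(a,I)=\omega_n^{-1/q}\un_{I^*}(a)$. For any probability measure $\nu$ carried by $F$, Lemma \ref{lemen} gives
$$\sum_n\sum_{I\in\cQ_n}\Big(\int k(a,I)\nu(da)\Big)^\gamma\ge\sum_n2^{-n}g(2^{2-n})^{-\beta}\,\Sigma_n(\nu)=\infty .$$
Let $(\phi_I)$ be given by Lemma \ref{lemdual}. For $I\in\cD_n$, let $I^-$ and $I^+$ be its neighbours in $\cQ_n$, and set $f_I=\omega_n^{-1/q}(\phi_{I^-}+\phi_I+\phi_{I^+})$. Then
$$\sum_n\sum_{I\in\cD_n}\omega_nf_I^q<\infty,\quad\text{and}\quad\sum_nf_{I_n(a)}=\infty\ \text{ for all }a\in F .$$
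Fix $\eta>0$ and let $n_0$ be large. By Proposition \ref{propcov}, the sets $u\cap\cT(I)$, $u\in\Pi_I$, cover $\cT(F\cap[\eta,\infty))$. By (G1), their diameters are at most $2^{2-n_0}$ and
$$\sum_{n\ge n_0}\sum_{I\in\cD_n}\sum_{u\in\Pi_I}g\big(\diam(u\cap\cT(I))\big)\le C\sum_{n\ge n_0}\sum_{I\in\cD_n}\omega_nf_I^q .$$
This tends to $0$ as $n_0\to\infty$. Letting $\eta\downarrow0$, we get $\cH_g(\cT(F))=0$.\qed

\subparagraph{Proof of Theorem \ref{thF} (ii).}
Let $\nu$ be a probability measure carried by $F$ with $\cE_g(\nu)<\infty$. We use a slicing argument to show that
\begin{equation}\label{slice}
\cH_g(E)<\infty\ \Longrightarrow\ E\cap\cT(a)\text{ is $\mu_a$-negligible for $\nu$-almost all }a .
\end{equation}
Since $\mu_a\ne0$ for all $a\in F$, this implies that $\cT(F)$ is not a countable union of sets of finite $\cH_g$-measure.

Set $H=\cH_g(E)+1$ and let $p\ge1$. We can cover $E$ by sets $E_i$ and choose integers $n_i\ge p$ so that $\diam E_i<2^{-n_i}$ and $\sum_ig(2^{-n_i-1})\le H$. (For sets of diameter zero, use $g(0+)=0$.) Each $E_i$ meets $\cT(I)$ for at most two intervals $I\in\cD_{n_i}$. For each of them, (G2) shows that $E_i\cap\cT(I)$ lies in a single cell over $I$. Let $\Pi^p_I$ be the set of all cells over $I$ obtained in this way. For $a\ge2^{1-p}$, the cells of $\bigcup_{n\ge p}\Pi^p_{I_n(a)}$ cover $E\cap\cT(a)$. Moreover,
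$$\sum_{n\ge p}\sum_{I\in\cD_n}\#\Pi_I^p\;g(2^{-n-1})\le2H .$$
By H\"older's inequality, and since $\gamma/q=\beta$,
\begin{align*}
\int\nu(da)\sum_n\big(M^{-n}\#\Pi^p_{I_n(a)}\big)^{1/q}&=\sum_{n\ge p}\sum_{I\in\cD_n}\nu(I)\big(M^{-n}\#\Pi_I^p\big)^{1/q}\\
&\le(2H)^{1/q}\Big(\sum_{n\ge p}2^{-n}g(2^{-n-1})^{-\beta}\,\Sigma_n(\nu)\Big)^{1/\gamma}.
\end{align*}
By Lemma \ref{lemen}, this bound tends to $0$ as $p\to\infty$. Choose $p_l\to\infty$ along which it is summable, and set $\Pi_I=\bigcup_l\Pi_I^{p_l}$. Then $\sum_n(M^{-n}\#\Pi_{I_n(a)})^{1/q}<\infty$ for $\nu$-almost all $a$. On the other hand, every point of $E\cap\cT(a)$ belongs to infinitely many cells of $\bigcup_n\Pi_{I_n(a)}$. Proposition \ref{propmass} now gives (\ref{slice}).\qed

\subparagraph{Proof of Theorem \ref{thH}.}
We have $\Sigma_n(\delta_a)=1$ for all $n$. Thus, (ii) follows from Lemma \ref{lemen} and from Theorem \ref{thF} with $F=\{a\}$.

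If $\nu$ is carried by $(0,\Gamma]$, then $\Sigma_n(\nu)\ge(2^n\Gamma+1)^{-\beta}$ by Jensen's inequality. So if the series in (i) diverges, $(0,\Gamma]$ carries no probability measure of finite energy. Since $\cT=\{\rho\}\cup\cT((0,\Gamma])$, we get $\cH_g(\cT)=0$. If the series converges, the uniform law $\nu$ on $(0,\Gamma)$ has finite energy, because $\Sigma_n(\nu)\le(2^n\Gamma)^{-\beta}$. We conclude by Theorem \ref{thF} (ii).\qed

\subsection{Proof of Theorem \ref{thP}.}

We fix $a\in(0,\Gamma)$. In this section, $\gamma$ may be equal to $2$.

\subparagraph{Proof of (i).}
Set $h_n=M^ng(2^{3-n})$, so that $\sum_nh_n^\gamma<\infty$. Let $\delta>0$ and let $n_0$ be so large that $h_n\le\delta$ for $n\ge n_0$. Consider a finite family of disjoint closed balls with centers in $\cT(a)$ and radii $r_i\le2^{3-n_0}$. To a ball with radius in $(2^{2-n},2^{3-n}]$, we associate the cell $u\in V_n^a$ that contains its center. By (G1), $[u]$ is contained in the ball. So these cells are distinct, and none descends from another. Let $\Pi_n$ be the set of those of generation $n$.

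For $u\in V_n^a$, set $W(u)=M^{-n}Z_{2n}(u)$, which is positive if $u\in\Pi_n$. Lemma \ref{lemtame} with $k=m=2n$ gives $M^{-m'}Z_{m'}(u)\ge\frac13M^{-n}W(u)-e_{2n}$ for all $m'\ge2n$. We sum this over our cells, with $m'$ large. If $n_0$ is large, we get
$$\sum_n\sum_{u\in\Pi_n}M^{-n}W(u)\le3\Lambda+3\Lambda\sum_{n\ge n_0}M^ne_{2n}\le4\Lambda .$$
On the other hand, (\ref{lln}) and Lemma \ref{lemtail} (ii) give, for all $t\in(0,1]$,
$$\#\{u\in V_n^a:0<W(u)\le t\}\le C\Lambda M^nt^\beta+n\sqrt{\Lambda M^n}.$$
We split $\Pi_n$ according to whether $W(u)>h_n/\delta$ or not, and we obtain
$$\sum_ig(r_i)\le\sum_nM^{-n}h_n\#\Pi_n\le4\Lambda\delta+\sum_{n\ge n_0}\big(C\Lambda\delta^{-\beta}h_n^\gamma+\delta n\sqrt\Lambda\,M^{-n/2}\big).$$
Letting $n_0\to\infty$ and then $\delta\to0$ yields $\cP_g^*(\cT(a))=0$.\qed

\subparagraph{Proof of (ii).}
Call a cell $u\in V_n^a$ {\it fat} if $\limsup_mM^{-m}Z_m(u)>0$. By Lemma \ref{lemtame} with $k=m$, if $M^{-m}Z_m(u)>3e_m$ for one index $m\ge n\vee n_*$, then $\liminf_{m}M^{-m}Z_m(u)>0$. Hence this liminf is positive for every fat cell. Moreover, for large $n$,
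\begin{equation}\label{fat}
u\in V_n^a\ \text{ and }\ Z_{2n}(u)\ge M^{n/2}\ \Longrightarrow\ u\text{ is fat}.
\end{equation}
Let $\cK$ be the compact set of points of $\cT(a)$ all of whose cells in $\bigcup_nV_n^a$ are fat. A fat cell has fat ancestors and at least one fat child, so it meets $\cK$ by (G3). By Lemma \ref{lempop} (ii), $\cK$ is not empty.

Suppose that $\cT(a)\subset\bigcup_iE_i$. By Baire's theorem, there are an index $i$ and a fat cell $u_0$ such that $E_i\cap\cK\cap u_0$ is dense in $\cK\cap u_0$. It suffices to prove that $\cP_g^*(E_i)=\infty$. Fix $\alpha>0$ such that $Z_m(u_0)\ge2\alpha M^m$ for all large $m$.

\smallskip
{\it Step 1: thin cells.} Set $h_n=M^ng(2^{-n-1})$, so that $\sum_nh_n^\gamma=\infty$. By the converse of H\"older's inequality, there are $y_n\ge0$ with $\sum_ny_n^q<\infty$ and $\sum_ny_nh_n=\infty$. We may assume $y_n\ge1/n$. Rounding $y_n$ to a power of $2$, we obtain integers $j_n$ such that $1\le j_n\le1+\log_2n$ for large $n$, and
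$$\sum_n2^{-qj_n}<\infty,\qquad\sum_n2^{-j_n}h_n=\infty .$$
Let $p$ be an integer, which will be chosen in terms of $\gamma$, $\alpha$ and $\Lambda$ only. Choose a residue class modulo $p$ along which the second series diverges. Let $n_0$ be arbitrarily large, and let $\cN$ be the set of integers $n\ge n_0$ in this class. Call $u\in V_n^a$ {\it thin} if $n\in\cN$ and $Z_{n+j_n}(u)=1$. By (\ref{lln}) and Lemma \ref{lemtail} (ii), and since $M\ge2$, we have
\begin{equation}\label{thin}
\#\{u\in V_n^a:Z_{n+j}(u)=1\}\le2\Lambda M^n2^{-j},\qquad n\ge n_0,\ \ 1\le j\le n/4 .
\end{equation}

\smallskip
{\it Step 2: distant thin ancestors.} For $n\ge n_0$, let $S_n$ be the set of descendants of $u_0$ in $V_n^a$ that have no thin ancestor in a generation $k$ with $k+j_k\le n$. This set is of type (S2). The set $S_{n+1}$ consists of the children of $S_n$, except for at most one cell for each thin cell of a generation $k$ with $k+j_k=n+1$. Since $M^{-j}2^{-j}=2^{-qj}$, (\ref{grow}) and (\ref{thin}) give
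$$M^{-n-1}\#S_{n+1}\ge M^{-n}\#S_n-C\Lambda n^{-2q}-2\Lambda\sum_{k\in\cN:\,k+j_k=n+1}2^{-qj_k}.$$
As $\#S_{n_0}\ge2\alpha M^{n_0}$, it follows that $\#S_n\ge\alpha M^n$ for all $n\ge n_0$, provided $n_0$ is large.

Let $n\in\cN$. Under $N_{2^{-n}}$ and given $Z_{n+j_n}=1$, the unique descendant in generation $n+j_n$ has law $N_{2^{-n-j_n}}$ (see the proof of Lemma \ref{lemlaw}). Since $j_n\le n/4$, Lemma \ref{lemtail} (ii) gives
$$\bP\big(Z_{n+j_n}=1,\ Z_{2n}\ge M^{n/2}\big)\ge2^{-q-j_n}\big(M^{-1}-CM^{-\beta n/4}\big).$$
By (\ref{lln}) and (\ref{fat}), there is therefore a constant $c_1>0$, depending only on $\gamma$, such that $S_n$ contains at least $2c_1\alpha M^n2^{-j_n}$ cells that are both thin and fat.

\smallskip
{\it Step 3: close thin ancestors.} Suppose that one of these cells $u$ has a thin ancestor $u'$ in a generation $k<n$. Then $p$ divides $n-k$, and $k+j_k>n$ because $u\in S_n$. Since $u$ is fat, the unique descendant of $u'$ in generation $k+j_k$ descends from $u$. Hence $u'$ determines $u$. For the same reason, if $n+j_n\ge k+j_k$, then $Z_{n+j_n}(u')=Z_{n+j_n}(u)=1$. So in all cases,
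$$Z_{k+j}(u')=1,\qquad\text{where }j=\max(j_k,\,n-k+j_n)\le k/4 .$$
By (\ref{thin}), the number of such cells $u$ is at most
$$\sum_{l\ge1}2\Lambda M^{n-lp}\,2^{-lp-j_n}\le\frac{2\Lambda}{4^p-1}\,M^n2^{-j_n}.$$
We choose $p$ so that $2\Lambda/(4^p-1)\le c_1\alpha$. For $n\in\cN$, let $\Pi_n$ be the set of thin and fat cells of $S_n$ that have no thin ancestor in an earlier generation. We have shown that $\#\Pi_n\ge c_1\alpha M^n2^{-j_n}$. By construction, no cell of $\bigcup_{n\in\cN}\Pi_n$ descends from another.

\smallskip
{\it Step 4: the packing.} Each $u\in\Pi_n$ is an open subset of $u_0$ that meets $\cK$. So it contains a point of $E_i\cap\cK$, and we take the closed ball of radius $2^{-n-1}$ around this point. By (G2), all these balls are disjoint. Their radii are less than $2^{-n_0}$, and
$$\sum_{n\in\cN}\#\Pi_n\;g(2^{-n-1})\ge c_1\alpha\sum_{n\in\cN}2^{-j_n}h_n=\infty .$$
Since $n_0$ is arbitrarily large, $\cP_g^*(E_i)=\infty$. This completes the proof of Theorem \ref{thP}.\qed

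\end{document}
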